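\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The critical pinning force]{The critical force for pinning of interfaces in a random elastic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a driven $n$-dimensional interface with elastic interaction $(-\Delta)^s$, $0<s<1$, among Poisson obstacles of intensity $\lambda$ and random strength. We show that the interface is pinned at every force below the mean force of the medium. The critical force is finite if the strengths have a finite moment of some order above $\max\{1,\frac12+\frac sn\}$, and this exponent is optimal. Under the same condition the critical force is, for small $\lambda$, of exact order $\lambda$, $\lambda\log(1/\lambda)$ or $\lambda^{1/(2s)}$, according as $n>2s$, $n=2s$ or $n<2s$.
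\end{abstract}
\maketitle

\section{Introduction and the main result}

This article concerns the largest force that a random field of obstacles can withstand when an elastic interface is pushed through it. The interface is the graph of a function $u\colon\R^n\times[0,\infty)\to\R$ which evolves by
\begin{equation}\label{eq:evolution}
\partial_tu=Au-f(x,u)+F,\qquad u(\cdot,0)=0,
\end{equation}
where $A=-(-\Delta)^s$, $n\ge1$, $s\in(0,1)$, and $F\ge0$ is the driving force. The case $n=1$, $s=1/2$ describes wetting lines and crack fronts; see \cite{DST} for the modelling. We use the random field of that paper, in any dimension.

\begin{assumption}[The random field]\label{ass}
The function $\phi\in C_c^\infty(\R^{n+1};[0,1])$ equals $1$ on $[-r_0,r_0]^{n+1}$ and vanishes outside the ball of radius $r_1$ about the origin, where $r_0>0$. We set
\[
f(x,y)=\sum_kf_k\,\phi(x-x_k,y-y_k),
\]
where the $(x_k,y_k)$ form a Poisson process of intensity $\lambda>0$ on $\R^n\times[r_1,\infty)$, and the strengths $f_k>0$ are iid and independent of the positions.
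\end{assumption}

A function $u\ge0$ is \emph{admissible} if $\int u(x)(1+|x|)^{-n-2s}dx<\infty$. A \emph{supersolution} is an admissible $C^2$ function with $Au-f(x,u)+F\le0$ on $\R^n$. By comparison, a supersolution blocks the evolution \eqref{eq:evolution}. The \emph{critical force} is
\[
F_c=\sup\{F\ge0:\text{ a supersolution exists almost surely}\}.
\]
For $F<F_c$ there is almost surely a non-negative $C^\infty$ stationary solution, and for $F>F_c$ there is almost surely no supersolution (Lemma~\ref{lem:limit}).

Dondl, Scheutzow and Throm \cite{DST} proved that $F_c>0$ for $n=1$ and $s\in[1/2,1)$. Dondl and Jesenko \cite{DJ} proved this for $n\ge2$ and $s\in(0,1)$. Both papers build on the treatment of the Laplacian, $s=1$, in \cite{DDS}. We are not aware of any upper bound on $F_c$ under Assumption~\ref{ass} for $s<1$. For $s=1$, finiteness of the threshold was shown for strengths with exponential moments, in one dimension or in discretized models \cite{CDL,DS12,DS17,BT}. Dondl, Jesenko and Scheutzow \cite{DJS} showed for $s=1$ that $F_c=\infty$ if $\limsup_{q\to\infty}q^{1/2+1/n}\P(f_1\ge q)=\infty$, and raised the question of finiteness under polynomial moment conditions. Two-sided bounds are known for periodically placed obstacles \cite{CBD}, and for curves moving by curvature in the plane, where the critical force is of order $\sqrt\lambda$ \cite{CDO,FI}.

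To state the result, put $\beta_c=\max\{1,\frac12+\frac sn\}$ and, for $R\ge1$,
\[
G(R)=\begin{cases}1&n>2s,\\ 1+\log R&n=2s,\\ R^{2s-1}&n<2s,\end{cases}
\qquad
\sigma(\lambda)=\begin{cases}\lambda&n>2s,\\ \lambda\log(1/\lambda)&n=2s,\\ \lambda^{1/(2s)}&n<2s.\end{cases}
\]
Note that $n\le2s$ means $n=1$ and $s\ge1/2$, and that $2\beta_c=2+(2s-n)_+$.

\begin{theorem}[The critical force]\label{thm:main}
Let $n\ge1$ and $s\in(0,1)$, and let Assumption~\ref{ass} hold.
\begin{enumerate}[\upshape (i)]
\item For every $\lambda$ and every law of $f_1$,
\[
F_c\ \ge\ \lambda\,\E f_1\int\phi .
\]
\item Suppose $\E f_1^\beta<\infty$ for some $\beta>\beta_c$. Then $F_c<\infty$ for every $\lambda$, and there are $c,C>0$, independent of $\lambda$, such that for all small $\lambda$
\[
c\,\sigma(\lambda)\le F_c\le C\,\sigma(\lambda).
\]
\item We have $F_c=\infty$ if $\E f_1=\infty$, or if
\[
\limsup_{q\to\infty}q\,G(\sqrt q)\,\P(f_1\ge q)=\infty .
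\]
In particular, $F_c=\infty$ if $\E f_1^\beta=\infty$ for some $\beta<\beta_c$.
\item If $\E f_1^6<\infty$, then $F_c/\lambda\to\E f_1\int\phi$ as $\lambda\to\infty$. Thus the constant in {\upshape (i)} is optimal.
\end{enumerate}
\end{theorem}

\begin{remark}
The rate $\sigma$ is the one suggested by the classical heuristics for dilute obstacles \cite{Fri,JdG}. An obstacle which holds a unit force makes a dent of width $R=F^{-1/n}$ and depth $G(R)$, which leads to the balance $F\approx\lambda G(F^{-1/n})$. The exponent $\beta_c$ reflects that an obstacle of large strength $q$ can hold a force of order $\sqrt q$ only. For $s=1$ this square root appears in the construction of \cite{DJS}.
\end{remark}

The plan of the article is as follows. Section~\ref{sec:minimal} introduces minimal solutions in balls. Section~\ref{sec:construction} contains the lower bounds: (i) comes from an energy argument, and the larger bound for $n\le2s$ uses the percolation theorem of \cite{DST}. In Section~\ref{sec:upper} we prove the upper bound, by combining an entropy estimate for the possible interfaces with a local balance of forces, and we deduce Theorem~\ref{thm:main}. Section~\ref{sec:conclusions} lists what remains open.

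\section{Minimal solutions}\label{sec:minimal}

In this section $f\ge0$ is any smooth function on $\R^{n+1}$ that vanishes for $y\le0$. Let $\Gamma$ be a fundamental solution, so that $-A\Gamma=\delta$ and $\nabla\Gamma(x)=-c_{n,s}|x|^{2s-n-2}x$ with $c_{n,s}>0$. We use a smooth variant of a truncation from \cite{Sil}.

\begin{lemma}\label{lem:kernel}
There is a radial, radially non-increasing function $K\ge0$, smooth away from $0$, supported in $\overline B_1$ and positive on $\overline B_{1/2}$, such that $K-\Gamma$ is constant on $B_{1/2}$ and $AK=\kappa-\delta$. Here $\kappa$ is smooth, $\kappa\asymp(1+|x|)^{-n-2s}$, and all derivatives of $\kappa$ are $O((1+|x|)^{-n-2s})$.
\end{lemma}

\begin{proof}
Take $K=\Theta(\Gamma)$, where $\Theta$ is smooth and convex, vanishes below the value of $\Gamma$ on $\partial B_1$, and has slope $1$ above the value of $\Gamma$ on $\partial B_{1/2}$. Then $K-\Gamma$ and $\kappa=A(K-\Gamma)$ are smooth. For $x\ne0$, convexity gives $\kappa(x)=AK(x)>\Theta'(\Gamma(x))A\Gamma(x)=0$. Also $\kappa(0)>0$, because $K-\Gamma$ is minimal at $0$. For $|x|\ge2$ we have $\kappa(x)=c\int K(z)|x-z|^{-n-2s}dz$, which gives the decay.
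\end{proof}

Put $K_t=t^{2s-n}K(\cdot/t)$ and $\kappa_t=t^{-n}\kappa(\cdot/t)$, so that $AK_t=\kappa_t-\delta$. If $u$ is bounded, and is smooth with $Au+F=\mu$ near $\overline B_t(x)$, then
\begin{equation}\label{eq:mean}
u(x)+K_t*\mu(x)=\kappa_t*u(x)+F\|K_t\|_1,\qquad \|K_t\|_1=t^{2s}\|K\|_1 .
\end{equation}

\begin{definition}
A \emph{barrier} is a continuous admissible function $u$ with the following property. For each $x$ there is an admissible $C^2$ function $\psi\ge u$ with $\psi(x)=u(x)$ and $A\psi(x)-f(x,u(x))+F\le0$.
\end{definition}

Every supersolution is a barrier.

\begin{lemma}\label{lem:dirichlet}
For each ball $B$ of radius $L$ there is a continuous function $u_B$, zero outside $B$ and smooth in $B$, with $Au_B+F=f(x,u_B)$ in $B$ and $0\le u_B\le CFL^{2s}$. It increases with $B$, lies below every barrier, and satisfies
\begin{equation}\label{eq:energy}
\int_B\int_0^{u_B(x)}\bigl(f(x,y)-F\bigr)\,dy\,dx\le0 .
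\end{equation}
\end{lemma}

\begin{proof}
Let $-AT=F$ in $B$ and $T=0$ outside, so that $0\le T\le CFL^{2s}$. Let $b>0$ bound $|\partial_yf|$ on $B\times[0,\max T]$. Starting from $w_0=0$, solve
\[
(b-A)w_{j+1}=bw_j-f(x,w_j)+F\ \text{ in }B,\qquad w_{j+1}=0\ \text{ outside }B .
\]
The maximum principle gives $0\le w_j\le w_{j+1}\le T$. By standard regularity theory \cite{RS}, the $w_j$ are smooth in $B$ and converge uniformly to a solution $u_B$.

Let $u$ be a barrier with $w_j\le u$, and suppose that $w_{j+1}-u$ has a positive maximum at $x$. Then $x\in B$ and $Aw_{j+1}(x)\le A\psi(x)$. Hence, at $x$,
\[
bw_{j+1}\le bw_j-f(x,w_j)+f(x,u)\le bu,
\]
a contradiction. So $u_B\le u$. The same argument applies to $u=u_{B'}$ for $B'\supset B$.

Finally, consider the energy $\frac12\langle-Aw,w\rangle+\int_B\int_0^w(f-F)\,dy\,dx$. On functions with $0\le w\le T$ it is bounded above by the quadratic functional
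\[
\tfrac12\langle-Aw,w\rangle+\int_B\Bigl[\int_0^{w_j}(f-F)\,dy+(f(x,w_j)-F)(w-w_j)+\tfrac b2(w-w_j)^2\Bigr]dx,
\]
with equality at $w_j$. This functional is minimized by $w_{j+1}$. So the energy of $w_j$ is non-increasing in $j$ and vanishes for $j=0$, which gives \eqref{eq:energy}.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $u_\infty=\lim_{L\to\infty}u_{B_L}$. A barrier exists if and only if $u_\infty$ is admissible, and in that case $u_\infty$ is a $C^\infty$ solution of $Au+F=f(x,u)$ on $\R^n$. Under Assumption~\ref{ass} this event has probability $0$ or $1$.
\end{lemma}

\begin{proof}
Every barrier lies above $u_\infty$. Conversely, let $u_\infty$ be admissible. By \eqref{eq:mean}, $u_\infty\le\kappa*u_\infty+F\|K\|_1$, so $u_\infty$ is locally bounded. Hence the equation and \eqref{eq:mean} pass to the limit. Convolution with $K$ improves local H\"older regularity by a fixed amount, so \eqref{eq:mean} shows that $u_\infty$ is smooth. The event is invariant under horizontal translations, which act ergodically on the marked Poisson process.
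\end{proof}

\section{Construction of the supersolutions}\label{sec:construction}

The first bound needs no percolation argument. Below the mean force, a high interface costs energy, and \eqref{eq:energy} rules this out.

\begin{proposition}\label{prop:mean}
If $F<\lambda\E f_1\int\phi$, then $\E u_\infty(x)$ is finite and independent of $x$. In particular, $u_\infty$ is almost surely admissible.
\end{proposition}

\begin{proof}
Choose $F'$ with $F<F'<\lambda\E f_1\int\phi$, and let $\bar\phi(x)=\int\phi(x,y)\,dy$. For fixed $x$,
\[
S(h)=\sum_{k:\,y_k\le r_1+h}f_k\,\bar\phi(x-x_k),\qquad h\ge0,
\]
is a compound Poisson process, and $\int_0^yf(x,\cdot)\ge S((y-2r_1)_+)$. We have $\E e^{-\theta S(h)}=e^{-h\psi(\theta)}$ with
\[
\psi(\theta)=\lambda\int\E\bigl(1-e^{-\theta f_1\bar\phi(z)}\bigr)\,dz .
\]
By monotone convergence, $\psi(\theta)/\theta\to\lambda\E f_1\int\phi$ as $\theta\downarrow0$. Fix $\theta>0$ with $\psi(\theta)\ge\theta F'$. Then $e^{\theta(F'h-S(h))}$ is a supermartingale, so $\P(\sup_h(F'h-S(h))>z)\le e^{-\theta z}$. Consequently
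\[
Z(x):=\sup_{y\ge0}\int_0^y\bigl(F'-f(x,y')\bigr)dy'\quad\text{satisfies}\quad\E Z(x)\le2r_1F'+1/\theta .
\]
By \eqref{eq:energy}, $(F'-F)\int_Bu_B\le\int_BZ$ for every ball $B$. For $x\in B_L$ we have $u_{B_{2L}}(x)\ge u_{B_L(x)}(x)$, and the latter has the law of $u_{B_L}(0)$. Therefore
\[
\E u_{B_L}(0)\le\frac1{|B_L|}\,\E\int_{B_{2L}}u_{B_{2L}}\le2^n\,\frac{2r_1F'+1/\theta}{F'-F}.
\]
Let $L\to\infty$ and use translation invariance.
\end{proof}

\begin{remark}
The same proof applies to $s=1$, with the usual mean value inequality in place of \eqref{eq:mean}. There it gives pinning at every force whenever $\E f_1=\infty$. For $n\ge2$ this is a weaker hypothesis than that of \cite{DJS}.
\end{remark}

For $n\le2s$ the interface can do better by bending towards the obstacles. As in \cite{DDS,DST}, we combine a minimum of local supersolutions with a slowly varying function obtained from percolation. We use the following case of \cite[Theorem 2.1]{DST}.

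\begin{theorem}[\cite{DST}]\label{thm:perc}
There is $p_0<1$ with the following property. If the sites of $\Z\times\N$ are open independently with probability $p\in(p_0,1)$, then almost surely there is $\Lambda\colon\Z\to\N$ such that all sites $(i,\Lambda(i))$ are open and $|\Lambda(i)-\Lambda(i')|\le|i-i'|^{1/2}$ for all $i,i'$.
\end{theorem}

\begin{proposition}\label{prop:friedel}
Let $n=1$ and $s\in[1/2,1)$. There are $c_*,C_*>0$, depending only on $s$ and $\phi$, with the following property. Let $q>0$ and $g=\min\{q,\sqrt q\}$. If $R\ge C_*$ and $\lambda\,\P(f_1\ge q)\,g\,R\,G(R)\ge C_*$, then $F_c\ge c_*g/R$.
\end{proposition}

\begin{proof}
We choose small constants $\eps$, $c_0$, $\theta$ in this order, and then $C_*$ large. Let $N=1$ if $s>1/2$ and $N=\lceil\eps\log R\rceil$ if $s=1/2$. Put $L=NR$.

\emph{Step 1: a dent with a flat bottom.} Let $a=\min\{r_0/2,1/8\}$, and let $e$ be the probability density proportional to $(a^2-z^2)^{-s}$ on $(-a,a)$. It is classical that $\Gamma*e$ is constant on $[-a,a]$ \cite{PS}. At distance $d$ from this interval,
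\[
|(\Gamma*e)'|\le C\int_0^\infty(d+z)^{2s-2}z^{-s}dz=Cd^{s-1}.
\]
Let $e_w$ be the convolution of $e$ with an even mollifier of radius $w=a\min\{1,g^{-1/s}\}$, and put $\Psi=(K_L+K)*e_w$. Then $\Psi$ is smooth, $0\le\Psi\le\Psi(0)\asymp G(L)$, it is positive on $[-L/2,L/2]$, and it vanishes outside $[-L-1,L+1]$. Moreover,
\begin{equation}\label{eq:dent}
\begin{gathered}
A\Psi=(\kappa_L+\kappa)*e_w-2e_w,\qquad g\,e_w\le Cgw^{-s}\le Cq,\\
g\,|\Psi-\Psi(0)|\le Cgw^s\le C\quad\text{on }\operatorname{supp}e_w\subset[-r_0,r_0].
\end{gathered}
\end{equation}
If $s=1/2$ and the points $x_1,\dots,x_N$ are $R/32$-separated, then
\begin{equation}\label{eq:diag}
\sum_{l'\ne l}\Psi(x_l-x_{l'})\le C\sum_{j\le N}\log(2+N/j)\le CN\le\Psi(0)/4,
\end{equation}
provided $\eps$ is small and $R$ is large. Fix such an $\eps$. In both cases we now have $\Psi(0)\asymp G(R)\asymp NL^{2s-1}$. Put $h=c_0g\Psi(0)$.

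\emph{Step 2: percolation.} Let $I_i=[iL/4,\,iL/4+L/8]$ and $y^0=r_1+3Nh$. Divide $I_i$ into $4N$ intervals of length $R/32$ and keep every second one. Call $(i,j)$ open if at least $N$ of the $2N$ kept intervals contain the abscissa of an obstacle with $f_k\ge q$ and $y_k-y^0\in[(j-1)\theta h,j\theta h)$. By Markov's inequality, a site is closed with probability at most $2\exp(-\lambda\P(f_1\ge q)\theta hR/32)$. So Theorem~\ref{thm:perc} applies if $C_*$ is large.

Let $v$ be the mollification, with radius $L/32$, of the step function which equals $y^0+\theta h\Lambda(i)+h$ at the points nearest to $I_i$. Then $v$ is constant on the $L/32$-neighbourhood of each $I_i$. We have $|v''|\le C\theta h/L^2$, and $|v(x)-v(z)|\le C\theta h(|x-z|/L)^{1/2}$ for $|x-z|\ge L$. Hence
\begin{equation}\label{eq:Av}
|Av|\le C\theta hL^{-2s}\le C\theta c_0\,g/R .
\end{equation}

\emph{Step 3: local supersolutions.} Fix $i$, and choose $N$ obstacles $(x_l,y_l)$ in different kept intervals which make $(i,\Lambda(i))$ open. Then $v(x_l)-y_l\in[h,2h]$. By \eqref{eq:diag}, the linear system
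\[
\sum_{l'}\Psi(x_l-x_{l'})\,m_{l'}=v(x_l)-y_l,\qquad 1\le l\le N,
\]
has a solution with $c_0g/3\le m_l\le3c_0g$ for all $l$. Let $\chi$ be a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
\begin{gathered}
\zeta_l=\sum_{l'\ne l}m_{l'}\Psi(\cdot-x_{l'}),\qquad b_l=\chi(\cdot-x_l)\bigl(\zeta_l-\zeta_l(x_l)\bigr),\\
\eta_i=\sum_l\bigl(m_l\Psi(\cdot-x_l)-b_l\bigr).
\end{gathered}
\]
Then $0\le\eta_i\le3Nh$, and $\eta_i>0$ on the $L/4$-neighbourhood of $I_i$. For $|x-x_l|\le1$,
\[
v(x)-\eta_i(x)=y_l+m_l\bigl(\Psi(0)-\Psi(x-x_l)\bigr).
\]
So \eqref{eq:dent} shows, for small $c_0$, that $\sum_l2m_le_w(x-x_l)\le f(x,v(x)-\eta_i(x))$ for all $x$. Next, $\|b_l\|_{C^2}\le Cc_0gN/R$. For large $R$ this gives $|Ab_l|\le m_l\,\kappa*e_w(\cdot-x_l)$. Therefore
\[
A(v-\eta_i)\le f(x,v-\eta_i)+Av-\sum_lm_l\,\kappa_L*e_w(x-x_l).
\]
Where $\eta_i>0$, the last sum is at least $cc_0gN/L=cc_0g/R$. By \eqref{eq:Av}, for small $\theta$ the function $v-\eta_i$ satisfies the supersolution inequality on $\{\eta_i>0\}$ with $F=c_*g/R$.

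The function $\min_i(v-\eta_i)$ is non-negative and continuous, and grows at most like $|x|^{1/2}$. At each point the minimum is attained by an index with $\eta_i>0$. So it is a barrier, and Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\section{Non-existence of supersolutions}\label{sec:upper}

It is convenient to work with obstacles on a lattice. Fix $\beta\in(\beta_c,2]$ and $\phi_*\in C_c^\infty(\R^{n+1};[0,1])$ with support in $B_{r_*}$.

\begin{proposition}\label{prop:upper}
There is $\delta_0=\delta_0(n,s,\beta,\phi_*)>0$ with the following property. Let $\xi_{ij}\ge0$, $(i,j)\in\Z^n\times\Z$, be independent with $\E(\xi_{ij}+\xi_{ij}^\beta)\le\lambda$, and suppose that
\[
f(x,y)=\sum_{i,j}\xi_{ij}\,\phi_*(x-i,y-j)
\]
vanishes for $y\le0$. If $0<F\le\delta_0$ and $\lambda G(F^{-1/n})\le\delta_0F$, then with positive probability there is no supersolution.
\end{proposition}

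We show that the obstacles carry only a small part of the total load on a large cube. To do so we sort the unit cells by the force $M$ that they carry. For each $M$, the interface is known up to a certain vertical error once an element of a small deterministic net is given. A cell can carry the force $M$ only if a rare event occurs in the corresponding vertical window. A union bound over the net then limits the number of such cells.

Until the end of the proof, constants depend only on $n,s,\beta,\phi_*$. The force $F$ is small, $\lambda\le F$, and $L$ is a power of two which is large in terms of $F$. Let $u=u_B$ for $B=B_{(12+\sqrt n)L}$, and let $\mu(x)=f(x,u(x))$. We also regard $\mu$ as a measure. Put
\[
\begin{gathered}
W=[-L,L)^n,\qquad\I=W\cap\Z^n,\qquad V=FL^n,\\
Q_i=i+[0,1)^n,\qquad m_i=\mu(Q_i).
\end{gathered}
\]
For powers of two $1\le t\le L$ define the smoothed interface $U_t=u+K_t*\mu$. By \eqref{eq:mean}, on $B'=B_{(11+\sqrt n)L}$ we have $0\le U_t\le CFL^{2s}$ and $|D^kU_L|\le C_kFL^{2s-k}$. Since $K_L*\mu\le U_L$, it follows that
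\begin{equation}\label{eq:mass}
\mu(B')\le CV .
\end{equation}
The kernel $J_t=K_{2t}-K_t$ equals $t^{2s-n}J_1(\cdot/t)$, where $J_1$ is smooth and supported in $\overline B_2$. We have
\begin{equation}\label{eq:tele}
U_t=U_L-\sum_{t\le l<L}J_l*\mu,
\end{equation}
with $l$ running over powers of two. In particular, for $t\le t'$,
\begin{equation}\label{eq:diff}
\begin{aligned}
|U_{t'}-U_t|(x)&\le CG(t')\,\mu(B_{t'}(x)),\\
|\nabla U_{t'}-\nabla U_t|(x)&\le C\mu(B_{t'}(x)).
\end{aligned}
\end{equation}
Define
\[
a_t(i)=t^{-n}\mu(B_{8t}(i))+t^{2-2s}\sup_{B_{4t}(i)}|D^2U_t| .
\]
For $l\ge t$ we have $|D^2J_l*\mu|\le Cl^{2s-n-2}\mu(B_{6l}(i))$ on $B_{4t}(i)$. As $s<1$, \eqref{eq:mass} and \eqref{eq:tele} give
\begin{equation}\label{eq:sum}
\sum_{i\in\I}a_t(i)\le CV .
\end{equation}

We begin with the nets. We use the theorem of Kolmogorov and Tikhomirov \cite{KT}: for $b\ge1$, the ball of radius $b$ in $C^k([0,1]^n)$ is covered by $\exp(C_kb^{n/k})$ balls of radius $1$ in the supremum norm.

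\begin{lemma}\label{lem:net}
Let $1\le t\le L$ be a power of two, and let $r\ge t$. There is a deterministic set $\Net$ of bounded functions on $W$, with $\log|\Net|\le C(L/r)^n$, such that for every realization some $\varphi\in\Net$ satisfies
\[
\sup_W|U_t-\varphi|\le CFr^n\cdot\begin{cases}r^{2s-n}&n<2s,\\ t^{2s-n}\log^4(er/t)&n\ge2s.\end{cases}
\]
\end{lemma}

\begin{proof}
If $r\ge L$, take $\Net=\{0\}$. Otherwise we approximate each term of \eqref{eq:tele} up to an error $Cq_ll^{2s-n}$, where
\[
q_l=Fr^n\,\frac rl\quad(l\ge r),\qquad q_l=Fr^n\log^3(er/l)\quad(l<r).
\]
These errors add up to the stated bound, because $2s-n<1$.

Divide $W$ into $N_l=(2L/l)^n$ cubes $Q$ of side $l$. Let $b_Q$ be the integer part of $\mu(Q^*)/q_l$, where $Q^*$ is the $2l$-neighbourhood of $Q$. By \eqref{eq:mass}, $\sum_Qb_Q\le S_l:=CV/q_l$. After rescaling $Q$ to the unit cube, the function $q_l^{-1}l^{n-2s}J_l*\mu$ has $C^{3n}$ norm at most $C(b_Q+1)$. If $b_Q=0$ we approximate it by $0$. Otherwise $\exp(Cb_Q^{1/3})$ functions suffice. The logarithm of the number of possible sequences $(b_Q)$ is at most
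\[
\min\bigl\{N_l\log(e+eS_l/N_l),\ S_l\log(e+eN_l/S_l)\bigr\}.
\]
For $l\ge r$ we have $S_l/N_l\asymp(l/r)^{n+1}$. By Jensen's inequality, the logarithm of the total number of choices at scale $l$ is at most
\[
CN_l(l/r)^{(n+1)/3}\le C(L/r)^n(r/l)^{1/3}.
\]
The term $U_L$ is treated in the same way, with $l=L$. For $l<r$ we use $\sum b_Q^{1/3}\le S_l$, and the logarithm is at most
\[
CS_l\log(er/l)\le C(L/r)^n\log^{-2}(er/l).
\]
Both bounds are summable over powers of two $l$.
\end{proof}

We call $(\xi_{ij})_{j\in\Z}$ the \emph{column} $i$. Suppose that for each $\varphi$ in a finite set $\Net$ we have variables $Z_i^\varphi\in[0,1]$ of mean at most $z$, where $Z_i^\varphi$ depends only on the columns within distance $\rho\ge1$ of $i$. Then
\begin{equation}\label{eq:max}
\E\max_{\varphi\in\Net}\sum_{i\in\I}Z_i^\varphi\le C\bigl(zL^n+\rho^n\log|\Net|\bigr).
\end{equation}
Indeed, split $\I$ into $C\rho^n$ residue classes, within each of which the variables are independent. For the sum $S^\varphi$ over one class, use $\E\max_\varphi S^\varphi\le\log\sum_\varphi\E e^{S^\varphi}$ and $\E e^{S^\varphi}\le e^{2\E S^\varphi}$.

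Next we bound the force on a cell in terms of the nearby obstacles. Fix $p>1$ with $K\in L^p$, and $N_0$ such that the $N_0$-fold convolution $K^{*N_0}$ is bounded. Fix a power of two $t_1\ge10(N_0+r_*+\sqrt n)$.

\begin{definition}
Let $i\in\I$, $y\in\R$ and $\tau\ge1$, and let $t\in[t_1,L]$ be a power of two. Put
\[
\Sigma=\Sigma(i,y,\tau,t)=\sum_{|i'-i|\le3t}\ \sum_j\xi_{i'j}\,\bigl(1+|j-y|/\tau\bigr)^{-p}.
\]
A column $i'$ with $|i'-i|\le3t$ is \emph{$\theta$-strong} if $\xi_{i'j}\ge\theta(\tau+|j-y|)$ for some $j$. We call $(i,y,\tau,t)$ a \emph{frame} if $|U_1-y|\le\tau$ on $B_{4t}(i)$ and $\mu(B_{5t}(i))\le\tau$.
\end{definition}

Neither $\Sigma$ nor the notion of a strong column refers to $u$. For deterministic parameters,
\begin{equation}\label{eq:prob}
\E\Sigma\le C\lambda t^n\tau,\qquad\P(i'\text{ is $\theta$-strong})\le C\lambda\theta^{-\beta}\tau^{1-\beta}.
\end{equation}

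Part (c) of the next lemma is the source of the square root, and it holds however steep the interface is. Its proof is a domain variation of Pohozaev--Morawetz type.

\begin{lemma}\label{lem:balance}
Let $(i,y,\tau,t)$ be a frame.
\begin{enumerate}[\upshape (a)]
\item We have $m_i\le C\Sigma$.
\item If $\theta\le1$, $x\in B_{2t}(i)$, and no $\theta$-strong column is within distance $t_1$ of $x$, then $\mu(x)\le C\theta\tau$.
\item Let $t'\le t$ be a power of two, let $t_1/4\le\rho\le t'/4$, and suppose that $\mu\le b$ on $B_{2t'}(i)\setminus B_\rho(i)$. Put
\[
P=\nabla U_{t'}(i),\qquad\mathcal R=\Bigl(\rho\sup_{B_{2\rho}(i)}|D^2U_{t'}|+b\,t'^2\Bigr)\mu(B_{\rho+1}(i)).
\]
Then $(|P|+m_i)\,m_i\le C(\Sigma+\mathcal R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=K*\mu=U_1-u\ge0$, so that $\|d\|_{L^p(B_{4t}(i))}\le C\tau$. Sites with $j>y+\tau+r_*$ exert no force over $B_{4t}(i)$, and we ignore them. For the other sites with $|i'-i|\le3t$ let
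\[
E_{i'j}=\{x:|x-i'|\le r_*,\ u(x)\le j+r_*\}.
\]
If $j\le y-C\tau$, then $d\ge|j-y|/2$ on this set. By Chebyshev's inequality,
\begin{equation}\label{eq:E}
|E_{i'j}|\le C(1+|j-y|/\tau)^{-p}.
\end{equation}
The site $(i',j)$ acts only on $E_{i'j}$, so (a) follows.

(b) For $|z-x|\le N_0$, boundedly many sites contribute to $\mu(z)$, and each has $|j-u(z)|\le r_*$. Hence $\mu(z)\le C\theta(\tau+d(z))$. So $d\le C\tau+CK*d$ on $B_{N_0-1}(x)$. Iteration gives $d(x)\le C\tau+CK^{*N_0}*\mu(x)\le C\tau$, and (b) follows.

(c) Let $\chi$ be a $1$-Lipschitz cutoff which equals $1$ on $B_\rho(i)$ and $0$ outside $B_{\rho+1}(i)$. Let $X$ be one of the following vector fields:
\begin{itemize}
\item a constant unit vector;
\item $X=(x-i)/\sqrt{1+|x-i|^2}$, if $n\ge2s$;
\item $X=\operatorname{sign}(x-x_*)$, where $x_*$ is a median of $\mu|_{Q_i}$, if $n<2s$.
\end{itemize}
We evaluate $I=\int\chi X\cdot\nabla u\,d\mu$ in two ways.

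First, for a given site let $\Phi(x,y')=\int_{y'}^\infty\phi_*(x-i',y''-j)\,dy''$. Then
\[
\phi_*(x-i',u-j)\,\nabla u=(\nabla_x\Phi)(x,u)-\nabla\bigl[\Phi(x,u(x))\bigr].
\]
The functions $\Phi(x,u)$ and $(\nabla_x\Phi)(x,u)$ are bounded and vanish outside $E_{i'j}$. Integration by parts and \eqref{eq:E} give
\begin{equation}\label{eq:I}
|I|\le C\Sigma .
\end{equation}
For the third field, the jump contributes at most $C\xi_{i'j}$ for each site with $E_{i'j}\neq\emptyset$. In this case $K$ is bounded, so $d\le C\tau$ and these sites have $|j-y|\le C\tau$. Thus \eqref{eq:I} still holds.

Second, insert $u=U_{t'}-K_{t'}*\mu$ and use that $\nabla K_{t'}$ is odd:
\[
I=\int\chi X\cdot\nabla U_{t'}\,d\mu-\frac12\iint\bigl(\chi X(x)-\chi X(z)\bigr)\cdot\nabla K_{t'}(x-z)\,d\mu(x)\,d\mu(z).
\]
The double integral converges absolutely, since $|x||\nabla K|\in L^1$ always, and $\nabla K\in L^1$ if $n<2s$. The bracket equals $\chi(x)\chi(z)(X(x)-X(z))$ plus the remainder
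\[
\chi(x)(1-\chi(z))X(x)-\chi(z)(1-\chi(x))X(z).
\]
The remainder is bounded, and is $O(|x-z|)$ for the first two fields. It vanishes unless one of the points lies in $B_{\rho+1}(i)$ and the other lies outside $B_\rho(i)$. Its contribution is therefore at most $Cb\,t'^2\mu(B_{\rho+1}(i))$. Hence
\begin{equation}\label{eq:I2}
I=P\cdot\int\chi X\,d\mu+T(X)+O(\mathcal R),
\end{equation}
where
\[
T(X)=-\frac12\iint\chi(x)\chi(z)\bigl(X(x)-X(z)\bigr)\cdot\nabla K_{t'}(x-z)\,d\mu(x)\,d\mu(z).
\]
For constant $X$ we have $T(X)=0$, so \eqref{eq:I} and \eqref{eq:I2} give $|P|\int\chi\,d\mu\le C(\Sigma+\mathcal R)$. Using this bound in \eqref{eq:I2} for the other fields, we get $T(X)\le C(\Sigma+\mathcal R)$.

These fields are monotone and $K$ is radially non-increasing, so the integrand of $T(X)$, with the minus sign included, is non-negative. On $Q_i\times Q_i$ we have $\chi(x)\chi(z)=1$ and $\nabla K_{t'}=\nabla\Gamma$. For the second field the integrand there is at least $c|x-z|^{2s-n}\ge c$. For the third it is at least $c|x-z|^{2s-2}\ge c$ when $x$ and $z$ lie on opposite sides of $x_*$. In both cases $T(X)\ge cm_i^2$.
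\end{proof}

The next two lemmas turn this into probability bounds, for light and for heavy cells.

\begin{lemma}\label{lem:light}
Let $\eps>0$ be small, let $H\ge1/\eps$, and let $\varphi$ be a deterministic bounded function on $W$. There are variables $Z_i^\varphi\in[0,1]$, depending only on the columns within distance $3t_1$ of $i$, such that $\E Z_i^\varphi\le C\lambda H\eps^{-2}$ and
\[
\min\{m_i,1\}\le Z_i^\varphi+C\eps\,a_{t_1}(i)\qquad\text{whenever }|U_1-\varphi|\le H\text{ on }Q_i .
\]
\end{lemma}

\begin{proof}
The inequality is trivial if $a_{t_1}(i)>H$, so assume $a_{t_1}(i)\le H$. By \eqref{eq:diff}, on $B_{4t_1}(i)$ the function $U_1$ is within $CH$ of an affine function of slope $P=\nabla U_{t_1}(i)$. Let $\omega$ be the oscillation of $\varphi$ on $Q_i$. Then $|P|\le C(\omega+H)$ and $\omega\le C(|P|+H)$. So $(i,\varphi(i),\tau,t_1)$ is a frame for the deterministic number $\tau=C_1(\omega+H)$, if the constant $C_1$ is large.

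If $\omega\le H/\eps$, take $Z_i^\varphi=\min\{1,C\Sigma\}$ and use Lemma~\ref{lem:balance}(a) and \eqref{eq:prob}.

If $\omega>H/\eps$, then $|P|\ge c\tau$ and $H\le\eps\tau$. Take $Z_i^\varphi=1$ if there is an $\eps$-strong column, and $Z_i^\varphi=\min\{1,C\Sigma/\tau\}$ otherwise. Its mean is at most $C\lambda\eps^{-2}$ by \eqref{eq:prob}. If there is no $\eps$-strong column, Lemma~\ref{lem:balance}(b) gives $\mu\le C\eps\tau$ on $B_{2t_1}(i)$. Part (c), with $t'=t_1$ and $\rho=t_1/4$, then gives $\tau m_i\le C\Sigma+C\eps\tau a_{t_1}(i)$.
\end{proof}

From now on let $\gamma=(\beta-\beta_c)/3$.

\begin{lemma}\label{lem:heavy}
There are constants $\gamma_0>0$ and $M_1$ with the following property. Let $M_1\le M\le CV$ and $H\ge M$, and let $\varphi$ be a deterministic function on $W$. There are variables $Z_i^\varphi\in\{0,1\}$, depending only on the columns within distance $M^{\gamma/(2n)}$ of $i$, with
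\[
\E Z_i^\varphi\le C\lambda HM^{\gamma-2\beta},
\]
such that all but at most $CVM^{-1-\gamma_0}$ of the cells with $m_i\ge M$ and $|U_1(i)-\varphi(i)|\le H$ have $Z_i^\varphi=1$.
\end{lemma}

\begin{proof}
Fix integers $N_1$ and $\alpha$ with $N_1(\beta-1)\ge3$ and $\alpha(2-2s)\ge n+4$. Let $\rho_0$ be the largest power of two not exceeding $M^{\gamma_0}$, and put
\[
\rho_{k+1}=\rho_k^\alpha,\qquad t=\rho_{N_1},\qquad\theta=t^{-3n-8}.
\]
The exponents of $t$ below do not depend on $\gamma_0$. We choose $\gamma_0$ so small that all these powers of $t$ are at most $M^{\gamma/(4n)}$, and then take $M_1$ large. In particular $t\le L$.

\emph{The variables.} For $\tau\ge M$, call $(i,y,\tau)$ \emph{bad} if, with the parameters $(i,y,\tau,t)$, there are at least $N_1$ columns which are $\theta$-strong, or $\Sigma\ge\theta M\tau$. By \eqref{eq:prob} and independence, the first event has probability at most
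\[
C\lambda t^C\tau^{-3}\le C\lambda t^C\tau(M\tau)^{-\beta}.
\]
For the second, note that $\E\Sigma\le\theta M\tau/2$. For independent centred variables and $1\le\beta\le2$ one has $\E|\sum Y_k|^\beta\le2\sum\E|Y_k|^\beta$ \cite{vBE}. Hence $\E|\Sigma-\E\Sigma|^\beta\le C\lambda t^n\tau$, and the second event obeys the same bound.

Let $Z_i^\varphi=1$ if $(i,y,\tau)$ is bad for some power of two $\tau\ge M$ and some $y\in\tau\Z$ with $|y-\varphi(i)|\le H+\tau$, and let $Z_i^\varphi=0$ otherwise. Since $\beta>1$,
\[
\E Z_i^\varphi\le C\lambda t^C\sum_\tau(H+\tau)(M\tau)^{-\beta}\le C\lambda HM^{\gamma-2\beta}.
\]

\emph{Heavy cells are bad.} Discard the cells with $a_{\rho_k}(i)>M\rho_0$ for some $0\le k\le N_1$. By \eqref{eq:sum} there are at most $CVM^{-1-\gamma_0}$ of them. Let $i$ be any other cell with $m_i\ge M$, and put $P_*=|\nabla U_t(i)|$. Then $\mu(B_{8t}(i))\le Mt^{n+1}$. By \eqref{eq:diff} and Taylor's formula,
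\[
|U_1-U_1(i)|\le Ct^{n+2}(M+P_*)\quad\text{on }B_{4t}(i).
\]
Let $\tau$ be the least power of two with $\tau\ge t^{n+3}(M+P_*)$, and let $y\in\tau\Z$ be nearest to $U_1(i)$. Then $(i,y,\tau,t)$ is a frame. It suffices to show that $(i,y,\tau)$ is bad.

Suppose that fewer than $N_1$ columns are $\theta$-strong. Then one of the disjoint annuli $\{4\rho_k<|x-i|\le3\rho_{k+1}\}$, $0\le k<N_1$, contains none of them. By Lemma~\ref{lem:balance}(b), we may apply part (c) with $\rho=5\rho_k$, $t'=\rho_{k+1}$ and $b=C\theta\tau$. We have
\[
\mu(B_{\rho+1}(i))\le M\rho_k^{n+1},\qquad\sup_{B_{2\rho}(i)}|D^2U_{t'}|\le M\rho_0\,\rho_{k+1}^{2s-2}\le M\rho_k^{-n-3}.
\]
By \eqref{eq:diff}, $P_*\le|P|+CMt^{n+1}$, so $\tau\le Ct^{2n+4}(M+|P|)$. Hence
\[
\mathcal R\le CM^2/\rho_k+C\theta\tau Mt^{n+3}\le CM(M+|P|)/\rho_0 .
\]
For large $M_1$ this term can be absorbed, and we obtain
\[
\Sigma\ge cM(M+|P|)\ge cM\tau\,t^{-2n-4}\ge\theta M\tau .\qedhere
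\]
\end{proof}

Lemma~\ref{lem:net} loses a power of $\log(1/F)$ when $n\ge2s$. The last lemma removes this loss, by showing that loaded cells are rarely close together.

\begin{lemma}\label{lem:window}
For $M\ge1$ put $r_M=(M^{1+\gamma}/F)^{1/n}$ and $H_M=C_2M^{1+2\gamma}G(r_M)$, where $C_2$ is a large constant. There is a deterministic set $\Net_M$ of bounded functions on $W$, with $\log|\Net_M|\le CVM^{-1-\gamma}$, and a random $\varphi\in\Net_M$, such that $|U_1-\varphi|\le H_M$ on all cells with $m_i\le2M$, apart from a set of cells whose total mass has expectation at most $CVM^{-\gamma}$.
\end{lemma}

\begin{proof}
Let $\ell=\log(1/F)$. If $n<2s$ or $M^\gamma\ge\ell^4$, Lemma~\ref{lem:net} with $t=1$ and $r=r_M$ gives the claim without exceptional cells. So let $n\ge2s$ and $M^\gamma<\ell^4$. Put $\eps=\ell^{-4-4/\gamma}$, so that $M^{1+\gamma}\le1/\eps$. Divide $W$ into cubes $Q$ whose side $t_0$ is a power of two with $t_0^n\asymp\eps^9/F$. Let $\nu(Q)=\sum_{i\in Q}\min\{m_i,1\}$. We claim that
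\begin{equation}\label{eq:crowd}
\E\sum_Q(\nu(Q)-C)_+\le C\eps V .
\end{equation}

Lemma~\ref{lem:net} with $t=1$ and $r^n=1/(\eps F)$ gives a net $\Net'$ with $\log|\Net'|\le C\eps V$ and error at most $C\eps^{-1}\ell^4\le\eps^{-2}$. Apply Lemma~\ref{lem:light} with $H=\eps^{-2}$ to each $\varphi\in\Net'$. Then $\E Z_i^\varphi\le CF\eps^{-4}$. Split $\I$ into boundedly many residue classes within which these variables are independent, and fix one class. Let $S_Q^\varphi$ be the sum of the $Z_i^\varphi$ over the cells of this class in $Q$. Then $\E S_Q^\varphi\le\delta:=C\eps^5$. With $\vartheta=\log(1/\delta)\ge1$ we get $\E e^{\vartheta S_Q^\varphi}\le\exp(e^\vartheta\delta)=e$, and so
\[
\E e^{(S_Q^\varphi-2)_+}\le1+\E e^{\vartheta(S_Q^\varphi-2)}\le1+e\delta^2 .
\]
As in the proof of \eqref{eq:max},
\[
\E\max_{\varphi\in\Net'}\sum_Q(S_Q^\varphi-2)_+\le\log|\Net'|+C\delta^2(L/t_0)^n\le C\eps V .
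\]
Summing over the classes and using \eqref{eq:sum} proves \eqref{eq:crowd}.

By \eqref{eq:mass}, at most $CVM^{-1-\gamma}$ cubes $Q$ have mass more than $M^{1+\gamma}$ in their $t_0$-neighbourhood. The cells with $m_i\le2M$ in these cubes are the exceptional ones. They satisfy $m_i\le2M\min\{m_i,1\}$. So by \eqref{eq:crowd} their expected mass is at most $CM(M^{-1-\gamma}+\eps)V\le CVM^{-\gamma}$.

On the other cubes, \eqref{eq:diff} gives $|U_1-U_{t_0}|\le CM^{1+\gamma}G(r_M)$. Let $\Net_M$ be the net of Lemma~\ref{lem:net} for $t=t_0$ and $r=r_M$. Since $\log(er_M/t_0)\le C\log\ell$, it approximates $U_{t_0}$ within
\[
CM^{1+\gamma}t_0^{2s-n}(\log\ell)^4\le CM^{1+\gamma}G(r_M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Write $G_F=G(F^{-1/n})$. Then $G(r_M)\le CG_FM^{(2s-n)_++\gamma}$, so
\[
H_M\le CG_FM^{2\beta_c-1+3\gamma}.
\]
Let $M_0\ge M_1$ be a large constant.

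For the cells with $m_i\le2M_0$, use Lemma~\ref{lem:window} with $M=M_0$, and Lemma~\ref{lem:light} with $\eps=M_0^{-2}$ and $H=H_{M_0}/\eps$. By \eqref{eq:max} and \eqref{eq:sum}, their expected mass is at most
\begin{multline*}
CM_0\bigl(\lambda H\eps^{-2}L^n+VM_0^{-1-\gamma}+\eps V\bigr)+CVM_0^{-\gamma}\\
\le C(M_0)\,\lambda G_FL^n+CVM_0^{-\gamma}.
\end{multline*}
Now let $M=2^kM_0$ with $k\ge1$, and consider the cells with $M<m_i\le2M$. There are none unless $M\le CV$. By Lemma~\ref{lem:window}, Lemma~\ref{lem:heavy} with $H=H_M$, and \eqref{eq:max}, their expected mass is at most
\begin{multline*}
CM\bigl(\lambda H_MM^{\gamma-2\beta}L^n+M^{\gamma/2}VM^{-1-\gamma}+VM^{-1-\gamma_0}\bigr)+CVM^{-\gamma}\\
\le C\lambda G_FL^nM^{-2\gamma}+CV\bigl(M^{-\gamma/2}+M^{-\gamma_0}\bigr).
\end{multline*}
Here we used $2\beta_c-2\beta+4\gamma=-2\gamma$. Summing over $k$ and using $\lambda G_F\le\delta_0F$, we find
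\[
\E\mu(W)\le\bigl(C(M_0)\,\delta_0+CM_0^{-\gamma/2}+CM_0^{-\gamma_0}\bigr)V .
\]
We fix $M_0$ large and then $\delta_0$ small, so that $\E\mu(W)\le\frac12F|B_{L/2}|$.

By \eqref{eq:mean}, $u\ge F\|K_{L/2}\|_1-K_{L/2}*\mu$ on $B_{L/2}$. Integration gives
\[
\E\int_{B_{L/2}}u\ge\|K_{L/2}\|_1\bigl(F|B_{L/2}|-\E\mu(W)\bigr)\ge cFL^{n+2s}.
\]
Suppose that a supersolution $\bar u$ exists almost surely. Then $u\le\bar u$, and $L^{-n-2s}\int_{B_L}\bar u\to0$ because $\bar u$ is admissible. Since $u\le CFL^{2s}$, bounded convergence gives $L^{-n-2s}\,\E\int_{B_{L/2}}u\to0$. This is a contradiction.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Proposition~\ref{prop:mean} and Lemma~\ref{lem:limit}.

(ii) For $n>2s$ the lower bound is contained in (i). For $n\le2s$, fix $q$ with $\P(f_1\ge q)>0$, and apply Proposition~\ref{prop:friedel} with $RG(R)=C/\lambda$ for a large constant $C$. Then $1/R\asymp\sigma(\lambda)$.

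For the upper bound we may assume $\beta\le2$. Let $\xi_{ij}$ be the total strength of the obstacles centred in $(i,j)+[0,1)^{n+1}$, and choose $\phi_*$ equal to $1$ on $[-r_1,1+r_1]^{n+1}$. Then $f\le\sum\xi_{ij}\phi_*(x-i,y-j)$, so a supersolution for $f$ is also one for this lattice field. After translating the field and the supersolution upwards by a fixed integer, the field vanishes for $y\le0$. The $\xi_{ij}$ are independent and, by the Mecke formula,
\[
\E\xi_{ij}^\beta\le\lambda\E f_1^\beta+(\lambda\E f_1)^\beta .
\]
So $\E(\xi_{ij}+\xi_{ij}^\beta)\le C\lambda$ for $\lambda\le1$. For a large constant $C'$ and all small $\lambda$, the force $F=C'\sigma(\lambda)$ satisfies the conditions of Proposition~\ref{prop:upper}, with $C\lambda$ in place of $\lambda$. Hence $F_c\le C'\sigma(\lambda)$.

For arbitrary $\lambda$, use $\xi_{ij}\le T+(\xi_{ij}-T)_+$. The first term contributes at most the constant force $CT$. The first and $\beta$-th moments of the second term tend to zero as $T\to\infty$, uniformly in $(i,j)$. For large $T$, Proposition~\ref{prop:upper} with $F=\delta_0$ gives $F_c\le CT+\delta_0$.

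(iii) If $\E f_1=\infty$, use (i). This also covers the second condition when $n>2s$. Let $n\le2s$ and $F>0$. The second condition provides arbitrarily large $q$ for which Proposition~\ref{prop:friedel} applies with $R=c_*\sqrt q/F$. Hence $F_c\ge F$. For the last assertion, suppose that neither condition holds. Then $\P(f_1\ge q)\le Cq^{-\beta_c}$ for large $q$, so all moments of order below $\beta_c$ are finite.

(iv) Let $\eps>0$ be the reciprocal of an integer. Divide $\R^{n+1}$ into cubes $Q$ of side $\eps$, let $S_Q$ be the total strength of the obstacles centred in $Q$, and let $\bar S=\lambda\eps^{n+1}\E f_1$. Since $f(z)\le\sum_QS_Q\sup_{z'\in Q}\phi(z-z')$, we have
\[
f(x,y)\le(1+\eps)\,\lambda\E f_1\Bigl(\int\phi+C\eps\Bigr)+\sum_{i,j}\xi_{ij}\phi_*(x-i,y-j),
\]
where now $\xi_{ij}$ is the sum of $(S_Q-(1+\eps)\bar S)_+$ over the cubes $Q$ in the unit cell $(i,j)$. As $\lambda\to\infty$, the sixth central moment of $S_Q$ is $O(\lambda^3)$, and $\E S_Q\le\bar S$. Hence $\E\xi_{ij}^2=O(\lambda^3/\bar S^4)\to0$. Proposition~\ref{prop:upper} with $\beta=2$ gives, for large $\lambda$,
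\[
F_c\le(1+\eps)\,\lambda\E f_1\Bigl(\int\phi+C\eps\Bigr)+\delta_0 .
\]
Divide by $\lambda$, let $\lambda\to\infty$ and then $\eps\to0$, and use (i).
\end{proof}

\section{Conclusions}\label{sec:conclusions}

For every dimension and every $s\in(0,1)$ we have determined the order of the critical force in dilute media, its leading term in dense media, and the moment exponent that separates finite from infinite pinning. For wetting lines and crack fronts, where $n=1$ and $s=1/2$, the dilute critical force is of order $\lambda\log(1/\lambda)$.

We have not obtained a necessary and sufficient condition for $F_c<\infty$ among laws whose critical moment exponent is exactly $\beta_c$. The obvious candidate, $\E f_1^{\beta_c}<\infty$, is false for $n=2s$. Indeed, if $\P(f_1=e^{k^3})$ is proportional to $k^{-2}e^{-k^3}$ for $k\ge1$, then $\E f_1<\infty$, but $F_c=\infty$ by Theorem~\ref{thm:main}(iii). For $n>2s$ we expect that $\E f_1<\infty$ is the exact condition; its necessity is proved above. Our upper bound uses $s<1$ in \eqref{eq:sum} and in Lemma~\ref{lem:heavy}, and so does not cover the Laplacian. Finally, it excludes stationary states but does not give a positive speed of propagation. We leave open whether the motion is ballistic for all $F>F_c$.

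\end{document}
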